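\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Hag}{H_{\alpha\sigma_\Gamma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[A short proof of the spectral gap bound]{A short proof of the lower bound on the lowest spectral gap of singular potential Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a planar Schr\"odinger operator with an attractive
$\delta$-interaction on a finite curve of diameter $D$. If it has two negative
eigenvalues, then the lowest two, $-\kappa_0^2$ and $-\kappa_1^2$, satisfy
$\log(\kappa_0/\kappa_1)\ge K_0(\kappa_0D)+K_0(\kappa_1D)$, where $K_0$ is the
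Macdonald function. The proof consists in computing one integral in two ways.
The inequality implies the gap estimate of Kondej and Veseli\'c, and shows that
the diameter and the ground state energy alone bound the gap from below.
\end{abstract}

\maketitle

\section{Model and results}

A quantum particle which is attracted to a thin wire, but can tunnel away from
it, is commonly modelled by the formal Hamiltonian
\begin{equation}\label{e-formal}
-\Delta-\alpha\delta(x-\Gamma)\,.
\end{equation}
Here $\Gamma\subset\RR^2$ is a finite curve and $\alpha>0$ is the strength of the
attraction. Our subject is the distance between the two lowest eigenvalues
$E_0=-\kappa_0^2$ and $E_1=-\kappa_1^2$ of this operator.

For regular potentials this distance can be exponentially small in the size of
the system, as double wells show \cite{Har80}. Exponential lower bounds are due
to Kirsch and Simon \cite{KS85,KS87}. For the operator \eqref{e-formal}, Kondej
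and Veseli\'c \cite[Theorem~4.3]{KV07} proved that
\begin{equation}\label{e-KV}
E_1-E_0\ge\kappa_1^2\,\mu_{\Gamma,\alpha}(\rho,\kappa_0)\,\e^{-C_0\rho}\,,
\qquad\rho:=\kappa_0R\,.
\end{equation}
In this formula $R$ is the radius of the smallest disc containing the
$1$-neighbourhood of $\Gamma$, and $C_0$ is an absolute constant. The prefactor,
recalled in \eqref{e-mu}, involves the length, the curvature and an injectivity
parameter of the curve. Vogt \cite{Vog09} subsequently obtained a gap estimate in
all dimensions, for Kato class measures obeying a condition on the measure of
balls. Borisov and Veseli\'c \cite{BV12} treated second order operators on
domains.

The proof of \eqref{e-KV} in \cite{KV07} starts from the ground state
representation of the gap \cite{DS84,KS87}, as do, to our knowledge, its later
generalizations. One then has to control the eigenfunctions pointwise, and in
\cite{KV07} also their gradients near $\Gamma$. We avoid the representation and
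all of these estimates.
\begin{itemize}
\item
Our main result (Theorem~\ref{t-main}) is the inequality
\[
\log\frac{\kappa_0}{\kappa_1}\ge K_0(\kappa_0D)+K_0(\kappa_1D)\,,
\qquad D:=\operatorname{diam}\Gamma\,.
\]
\item
It yields $E_1-E_0\ge\frac12\kappa_0^2\,\e^{-3\rho}$, which implies \eqref{e-KV}
with the original prefactor (Corollary~\ref{c-gap}).
\end{itemize}
To prove it we integrate the product of the two eigenfunctions over the part of
$\Gamma$ where the second one is positive, and insert the integral equation of
either factor. The two resulting Green functions have the same singularity.
It cancels in the comparison, and this is why the local geometry of $\Gamma$
plays no role.

The tools are classical. The integral equation is the Birman--Schwinger
principle in the form of \cite{BEKS94}. Separating the signs of an eigenfunction
of a positive kernel belongs to the theory of Jentzsch \cite{Jen12}, made
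quantitative by Hopf \cite{Hop63}. The term $\log\kappa$ in the planar Green
function is familiar from weak coupling problems \cite{Sim76}. Bounding the
Green function below by its value at the largest distance is also the idea of
\cite[Lemma~5.1]{KV07}. What appears to be new is the comparison in
Section~\ref{s-proof} and the resulting inequality. No result of \cite{KV07} or
\cite{Vog09} is used.

Section~\ref{s-operator} defines the operator and Section~\ref{s-results} states
the estimates. Section~\ref{s-green} proves the standard facts we need about the
Green function and the eigenfunctions. The main argument is in
Section~\ref{s-proof}, and Section~\ref{s-remarks} discusses its scope. The
comparison with the prefactor of \cite{KV07} is carried out in
Appendix~\ref{s-appendix}.

\section{Schr\"odinger operators with an interaction on a curve}
\label{s-operator}

Let $\Gamma\subset\RR^2$ be a compact $C^2$-curve without self-intersections,
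closed or not, or a finite union of such curves. Write $\sigma_\Gamma$ for its
arc length measure and put
\[
\nu:=\alpha\sigma_\Gamma\,,\qquad W^{1,2}:=W^{1,2}(\RR^2)\,.
\]
The norm of $L^2(\RR^2)$ is denoted by $\|\cdot\|$. We recall the definition of
the operator from \cite{BEKS94}. Restriction of continuous functions to $\Gamma$
extends to a bounded trace map $I\colon W^{1,2}\to L^2(\nu)$, and for each
$\epsilon>0$ there is $C_\epsilon<\infty$ with
\begin{equation}\label{e-trace}
\int|I\psi|^2\,\dd\nu\le\epsilon\|\nabla\psi\|^2+C_\epsilon\|\psi\|^2\,,
\qquad\psi\in W^{1,2}\,.
\end{equation}
Hence the quadratic form
\[
\cE[\psi]:=\|\nabla\psi\|^2-\int|I\psi|^2\,\dd\nu\,,\qquad\psi\in W^{1,2}\,,
\]
is closed and bounded below. By \eqref{e-formal} we mean its selfadjoint
operator $\Hag$. The essential spectrum of $\Hag$ is $[0,\infty[$, so isolated
eigenvalues are negative.

\section{Estimates for the lowest spectral gap}
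\label{s-results}

Our only hypothesis, the same as in \cite{KV07}, is that
\begin{equation}\label{e-as}
\text{$\Hag$ has at least two eigenvalues below its essential spectrum.}
\end{equation}
Let $E_0\le E_1<0$ be the lowest two, counted with multiplicity, and set
$\kappa_i:=\sqrt{-E_i}$. The Macdonald function
\begin{equation}\label{e-K0}
K_0(z)=\int_0^\infty\e^{-z\cosh s}\,\dd s\,,\qquad z>0\,,
\end{equation}
see \cite[9.6.24]{AS72}, is positive and decreasing.

\begin{thm}\label{t-main}
Assume \eqref{e-as} and let $D$ be the diameter of $\Gamma$. Then
\begin{equation}\label{e-main}
\log\frac{\kappa_0}{\kappa_1}\ge K_0(\kappa_0D)+K_0(\kappa_1D)\,.
\end{equation}
\end{thm}

To write down the prefactor in \eqref{e-KV}, suppose that $\Gamma$ is a single
curve with arc length parameterization $\gamma\colon[0,L]\to\RR^2$. Let $M>0$
satisfy
\begin{equation}\label{e-M}
|\gamma(s)-\gamma(s')|\ge M|s-s'|\qquad\text{whenever }|s-s'|\le L/2\,.
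\end{equation}
For any number $c\ge1/M$ define
\begin{equation}\label{e-mu}
\mu_{\Gamma,\alpha}(\rho,\kappa_0):=
\frac{(\kappa_0\rho)^8}
{(L\alpha)^2(1+\sqrt{2\rho})^4(\kappa_0^2+1)^{10}(c\alpha+1)^{16}\zeta(\kappa_0)^2}\,,
\end{equation}
where $\zeta(\kappa_0):=\max\{1,-\log_2\kappa_0\}$.

\begin{cor}\label{c-gap}
Assume \eqref{e-as}, let $\Gamma$ lie in a disc of radius $R$, and put
$\rho:=\kappa_0R$.

\noindent (i) We have $E_1-E_0\ge\frac12\,\kappa_0^2\,\e^{-3\rho}$.

\noindent (ii) If $\Gamma$ is a single curve, then
$E_1-E_0\ge\kappa_1^2\,\mu_{\Gamma,\alpha}(\rho,\kappa_0)\,\e^{-6\rho}$ for every
$c\ge1/M$.
\end{cor}

\begin{rem}
Since $\kappa_0\ge\kappa_1$, part (i) is already an estimate of the form
\eqref{e-KV}, with a constant prefactor. Part (ii) is weaker, and is included to
recover the explicit formula at the end of \cite[Section~6]{KV07}. Up to an
unspecified absolute factor, that formula is \eqref{e-mu} with $c$ equal to a
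constant $c_5^\Gamma$ depending on $M$, $L$ and the curvature ($\zeta$ is
misprinted there as $\xi$). The constants constructed in Lemma~6.6 and
Corollary~6.7 of that paper obey $c_5^\Gamma\ge2c_4^\Gamma\ge4/(\pi M)$, so this
value of $c$ is covered.
\end{rem}

The proofs are given in Section~\ref{s-proof}, after three preparatory lemmata.

\section{The Green function and the eigenfunctions}
\label{s-green}

\subsection{Bounds for the Green function}
Let $p_t(x):=(4\pi t)^{-1}\e^{-|x|^2/4t}$ be the heat kernel. For $\kappa>0$ the
resolvent $(-\Delta+\kappa^2)^{-1}$ is convolution with
\begin{equation}\label{e-G}
G_\kappa(x):=\int_0^\infty\e^{-\kappa^2t}p_t(x)\,\dd t
=\frac1{2\pi}K_0(\kappa|x|)\,.
\end{equation}
The second equality follows from the substitution $t=|x|\e^s/(2\kappa)$. Put
\[
g_i:=\frac1{2\pi}K_0(\kappa_iD)\,,\qquad
\ell:=\frac1{2\pi}\log\frac{\kappa_0}{\kappa_1}\,.
\]
In this notation \eqref{e-main} reads $\ell\ge g_0+g_1$.

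\begin{lem}\label{l-kernel}
For $x,y\in\Gamma$ and $i=0,1$ we have
\[
G_{\kappa_i}(x-y)\ge g_i\qquad\text{and}\qquad
G_{\kappa_1}(x-y)\le G_{\kappa_0}(x-y)+\ell\,.
\]
\end{lem}

\begin{proof}
The first bound holds because $K_0$ decreases. The second follows from
\eqref{e-G}, the bound $p_t\le(4\pi t)^{-1}$ and Frullani's integral
\[
\int_0^\infty\bigl(\e^{-\kappa_1^2t}-\e^{-\kappa_0^2t}\bigr)\frac{\dd t}{4\pi t}
=\ell\,.\qedhere
\]
\end{proof}

\subsection{The integral equation}
For $w\in L^2(\nu)$ write
\[
T_\kappa w(x):=\int_\Gamma G_\kappa(x-y)\,w(y)\,\dd\nu(y)\,.
\]

\begin{lem}\label{l-equation}
For $w\in L^2(\nu)$ the restriction of $T_\kappa|w|$ to $\Gamma$ lies in
$L^2(\nu)$. If $\Hag\psi=-\kappa^2\psi$ and $u:=I\psi$, then
\[
\psi=T_\kappa u\quad\text{a.e.\ on }\RR^2\,,\qquad
u=T_\kappa u\quad\nu\text{-a.e.}
\]
\end{lem}

\begin{proof}
Let $0\le w\in L^2(\nu)$. As $I$ is bounded, the finite measure $w\nu$ belongs to
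$W^{-1,2}$, and so $T_\kappa w=(-\Delta+\kappa^2)^{-1}(w\nu)\in W^{1,2}$. The
continuous functions
\[
\e^{-\kappa^2\tau}p_\tau*T_\kappa w
=\int_\tau^\infty\e^{-\kappa^2t}\,p_t*(w\nu)\,\dd t
\]
tend to $T_\kappa w$ in $W^{1,2}$ as $\tau\searrow0$, hence their restrictions tend
to $IT_\kappa w$ in $L^2(\nu)$. They also increase to $T_\kappa w(x)$ at every
point $x$. Therefore $IT_\kappa w=T_\kappa w$ holds $\nu$-a.e. This gives the first
claim, and the identity extends to all $w\in L^2(\nu)$ by linearity.

By the definition of $\cE$, the eigenvalue equation means
$(-\Delta+\kappa^2)\psi=u\nu$. Thus $\psi=T_\kappa u$, and it remains to take
traces.
\end{proof}

\subsection{Signs of the eigenfunctions}

\begin{lem}\label{l-signs}
There are real eigenfunctions $\psi_0,\psi_1$ for $E_0,E_1$ whose traces
$u_i:=I\psi_i$ have the following properties: $u_0>0$ holds $\nu$-a.e., and both
sets
\[
\Gamma_\pm:=\{x\in\Gamma\mid\pm u_1(x)>0\}
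\]
have positive $\nu$-measure.
\end{lem}

\begin{proof}
The form is invariant under complex conjugation, so we may work with real
functions. For these $I|\psi|=|I\psi|$ and $\cE[|\psi|]=\cE[\psi]$. The modulus of
a ground state therefore minimizes the Rayleigh quotient and is again a ground
state. Call it $\psi_0$, and choose $\psi_1$ orthogonal to it.

By Lemma~\ref{l-equation}, an eigenfunction with negative eigenvalue has nonzero
trace. If this trace is nonnegative, the same lemma and $G_\kappa>0$ show that
the eigenfunction and its trace are strictly positive almost everywhere. This
applies to $\psi_0$. By orthogonality it can apply neither to $\psi_1$ nor to
$-\psi_1$.
\end{proof}

\section{Comparison of the two integral equations}
\label{s-proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
By Lemma~\ref{l-signs} the four numbers
\[
a_\pm:=\int_{\Gamma_\pm}u_0\,\dd\nu\,,\qquad
b_\pm:=\int_{\Gamma_\pm}|u_1|\,\dd\nu
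\]
are positive. Set
\[
P:=\int_{\Gamma_+}u_0u_1\,\dd\nu\,,\qquad
Q:=\int_{\Gamma_+}\int_{\Gamma_+}G_{\kappa_0}(x-y)\,u_0(x)u_1(y)
\,\dd\nu(y)\,\dd\nu(x)\,.
\]
All integrals in this proof converge absolutely, by Lemma~\ref{l-equation} and
the Cauchy--Schwarz inequality. Insert into $P$ first $u_0=T_{\kappa_0}u_0$, and
then instead $u_1=T_{\kappa_1}u_1$. Splitting $\Gamma$ according to the sign of
$u_1$ and applying Lemma~\ref{l-kernel}, we find
\begin{align*}
P&=\int_{\Gamma}\int_{\Gamma_+}G_{\kappa_0}(x-y)\,u_0(x)u_1(y)
\,\dd\nu(y)\,\dd\nu(x)\\
&\ge Q+g_0\,a_-b_+\,,\\[1ex]
P&=\int_{\Gamma_+}\int_{\Gamma}G_{\kappa_1}(x-y)\,u_0(x)u_1(y)
\,\dd\nu(y)\,\dd\nu(x)\\
&\le Q+\ell\,a_+b_+-g_1\,a_+b_-\,.
\end{align*}
Cancel $Q$ and divide by $a_+b_+$. This gives the first of the inequalities
\[
\ell\ge g_0\frac{a_-}{a_+}+g_1\frac{b_-}{b_+}\,,\qquad
\ell\ge g_0\frac{a_+}{a_-}+g_1\frac{b_+}{b_-}\,,
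\]
and the second follows on replacing $\psi_1$ by $-\psi_1$. Adding them and using
$t+t^{-1}\ge2$, we obtain $\ell\ge g_0+g_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-gap}]
(i) We have $\kappa_1D\le\kappa_0D\le2\rho$ and $\cosh s\le3/2$ for
$0\le s\le1/2$. Hence \eqref{e-main} and \eqref{e-K0} give
\[
\log\frac{\kappa_0}{\kappa_1}\ge2K_0(2\rho)
\ge2\int_0^{1/2}\e^{-3\rho}\,\dd s=\e^{-3\rho}\,.
\]
Since $1-\e^{-2t}\ge t/2$ for $0\le t\le1$, it follows that
\[
E_1-E_0=\kappa_0^2\Bigl(1-\frac{\kappa_1^2}{\kappa_0^2}\Bigr)
\ge\kappa_0^2\bigl(1-\exp(-2\e^{-3\rho})\bigr)
\ge\tfrac12\,\kappa_0^2\,\e^{-3\rho}\,.
\]
(ii) Combine (i) with $\kappa_0\ge\kappa_1$ and the elementary bound
\begin{equation}\label{e-mubound}
\mu_{\Gamma,\alpha}(\rho,\kappa_0)\le\tfrac12\,\e^{3\rho}\,,
\end{equation}
which is proved in Appendix~\ref{s-appendix}.
\end{proof}

\section{Closing remarks and open questions}
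\label{s-remarks}

\subsubsection*{Dependence on the parameters}
Theorem~\ref{t-main} implies
\[
E_1-E_0\ge\kappa_0^2\bigl(1-\e^{-4K_0(\kappa_0D)}\bigr)\,.
\]
For $\kappa_0D\to\infty$ the right hand side is asymptotic to
$\sqrt{8\pi}\,\kappa_0^2(\kappa_0D)^{-1/2}\e^{-\kappa_0D}$. In contrast to
\eqref{e-KV}, this bound does not deteriorate when $E_1$ approaches the essential
spectrum. The lower bounds on $\kappa_1$ discussed in \cite[Section~7]{KV07} are
therefore not needed to make it effective.

\subsubsection*{The case of equality}
For two identical point interactions in the plane at distance $D$, the
eigenvalues $-\kappa^2$ are determined by
$\log(\kappa/\kappa_*)=\pm K_0(\kappa D)$, where $-\kappa_*^2$ is the eigenvalue of
a single centre \cite[Chapter~II.4]{AGHH88}. If both eigenvalues exist,
subtracting the two equations gives \eqref{e-main} with equality. Point
interactions lie outside the class considered here, and we leave open how close
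to equality a single connected curve can come.

\subsubsection*{Other potentials and dimensions}
The proof of Theorem~\ref{t-main} uses only that $\nu$ is a finite positive
measure with compact support which satisfies \eqref{e-trace}. In particular it
covers variable coupling and bounded potentials $V\le0$ of compact support. In
$\RR^3$, where $G_\kappa(x)=\e^{-\kappa|x|}/(4\pi|x|)$, Lemma~\ref{l-kernel} holds
with $g_i=\e^{-\kappa_iD}/(4\pi D)$ and $\ell=(\kappa_0-\kappa_1)/(4\pi)$. The rest
of the argument is unchanged and yields
\[
(\kappa_0-\kappa_1)D\ge\e^{-\kappa_0D}+\e^{-\kappa_1D}\,.
\]
In dimension four and higher the difference of two Green functions is unbounded,
so the proof does not apply as it stands. For that case see \cite{Vog09}.

\appendix
\section{Proof of inequality \eqref{e-mubound}}
\label{s-appendix}

Only the factor $(L\alpha)^{-2}$ in \eqref{e-mu} needs attention. We control it by
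showing that
\begin{equation}\label{e-kappa}
\kappa_0M\le\frac4\pi\,L\alpha^2\,.
\end{equation}
Using $\cosh s\ge s^2/2$ in \eqref{e-K0} we get
$G_{\kappa_0}(x)\le(8\pi\kappa_0|x|)^{-1/2}$. Fix $y\in\Gamma$, let $J$ be one of
the intervals $[0,L/2]$, $[L/2,L]$, and let $s_*$ minimize $|\gamma(s)-y|$ on $J$.
By \eqref{e-M},
\[
M|s-s_*|\le|\gamma(s)-\gamma(s_*)|\le2|\gamma(s)-y|\,,\qquad s\in J\,.
\]
Consequently
\[
\int_JG_{\kappa_0}(\gamma(s)-y)\,\dd s
\le\int_J\frac{\dd s}{\sqrt{4\pi\kappa_0M|s-s_*|}}
\le\sqrt{\frac{L}{\pi\kappa_0M}}\,.
\]
Now integrate $u_0=T_{\kappa_0}u_0$ with respect to $\nu$, interchange the
integrals, and apply the last bound to both halves of the curve:
\[
0<\int u_0\,\dd\nu\le2\alpha\sqrt{\frac{L}{\pi\kappa_0M}}\int u_0\,\dd\nu<\infty\,.
\]
This proves \eqref{e-kappa}.

In the denominator of \eqref{e-mu} we have $(c\alpha+1)^{16}\ge(\alpha/M)^2$ and,
by the binomial formula, $(\kappa_0^2+1)^{10}\ge120\,\kappa_0^6$. The factors
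$1+\sqrt{2\rho}$ and $\zeta(\kappa_0)$ are at least one. Hence
\[
\mu_{\Gamma,\alpha}(\rho,\kappa_0)
\le\frac{\rho^8}{120}\Bigl(\frac{\kappa_0M}{L\alpha^2}\Bigr)^2
\le\frac{16}{120\,\pi^2}\,\rho^8\le\frac12\,\e^{3\rho}\,,
\]
where the last step uses $\rho\le\e^{\rho/\e}$ and $8/\e<3$. \qed

\end{document}
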